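\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Gt}{\mathsf G_2'}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\US}{\mathrm T^1S}
\newcommand{\DS}{\mathbb DS}
\newcommand{\Hit}{\mathrm{Hit}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Anosov representations in $\Gt$-Slodowy slices]
{Anosov Representations in $\Gt$-Slodowy Slices:\\ A Short Proof}
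\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Davalo and Evans that two families of
cyclic $\Gt$-Higgs bundles, the $\alpha$-bundles and the $\beta$-Hodge bundles of
positive degree, have Anosov holonomy. The singular value gap comes from
integrating one scalar differential inequality. We also reprove their lower
bounds for the number of connected components of Anosov representations. In
place of geometric structures and domains of discontinuity, we use a single
Chern--Weil integral over the disk tangent bundle of the surface. It is locally
constant on Anosov representations, and it determines the degree of the Higgs
bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $S$ be a closed oriented surface of genus $g\geq2$, let $\Gamma=\pi_1S$, and
let $\Sigma$ be a Riemann surface structure on $S$ with canonical bundle $\K$.
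Write $G=\Gt<\SO_0(3,4)$ for the split real group of type $G_2$. Non-abelian
Hodge theory assigns to each polystable $G$-Higgs bundle on $\Sigma$ a point of
the character variety $\chi(S,G)$ of reductive representations $\Gamma\to G$.
Since this requires solving Hitchin's equations, dynamical properties of the
representation are rarely visible in the Higgs bundle. Davalo and Evans
\cite{DE} established the Anosov property for two families, and deduced that the
Anosov locus in $\chi(S,G)$ has many components.

\subsection{Our focus}
Let $\LL_1,\LL_2$ be holomorphic line bundles on $\Sigma$. Put
$\LL_0=\mathcal O$, $\LL_3=\LL_1\LL_2$ and $\LL_{-j}=\LL_j^{-1}$. A
\emph{cyclic} $G$-Higgs bundle is $\mathcal E=\bigoplus_{j=-3}^3\LL_j$ with the
Higgs field $\Phi$ whose components are the $\K$-twisted maps
\begin{gather*}
\LL_3\xrightarrow{\beta}\LL_2\xrightarrow{\alpha}\LL_1
\xrightarrow{-i\sqrt2\beta}\LL_0\xrightarrow{-i\sqrt2\beta}\LL_{-1}
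\xrightarrow{\alpha}\LL_{-2}\xrightarrow{\beta}\LL_{-3},\\
\LL_{-2}\xrightarrow{\delta}\LL_3,\qquad \LL_{-3}\xrightarrow{\delta}\LL_2 .
\end{gather*}
For $\sigma\in\{\alpha,\beta\}$, it is a \emph{$\sigma$-bundle} if $\sigma$
vanishes nowhere. Its \emph{degree} $d$ is defined as follows.
\begin{itemize}
\item For an $\alpha$-bundle, $\LL_1=\mathcal T$, $\LL_2=\mathcal T\K$,
$\alpha=1$, and $d=\deg\mathcal T$.
\item For a $\beta$-bundle, $\LL_1=\K$, $\LL_2=\mathcal B\K^{-1}$, $\beta=1$,
and $d=\deg\mathcal B$.
\end{itemize}
The letters $\alpha,\beta$ also denote the long and short simple roots, and
$P_\alpha,P_\beta$ are the corresponding maximal parabolic subgroups.

\subsection{Main results}

\subsubsection{The Anosov property}
Our first aim is to prove \cite[Theorem A]{DE}.

\begin{mainthm}[Anosov property, Davalo--Evans]\label{thm:A}
Let $\rho:\Gamma\to G$ be the holonomy of a polystable $\sigma$-bundle.
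\begin{enumerate}[label=(\roman*),noitemsep]
\item If $\sigma=\beta$, assume either that $\delta=0$, or that $\alpha=0$ and
$\delta$ vanishes somewhere. Then $\rho$ is $P_\beta$-Anosov.
\item If $\sigma=\alpha$, then $\rho$ is $P_\alpha$-Anosov.
\end{enumerate}
\end{mainthm}

In each case we exhibit a quadratic form $Q$ such that flat sections $w$ satisfy
$\frac{d}{d\tau}Q(w)\geq\lambda Q(w)+c|w|^2$ along geodesics, with $c>0$.
Integrating gives the singular value gap that defines the Anosov property. This
avoids three ingredients of the original proof: the cross-ratio theory of nested
cones, the Kassel--Potrie theorem on eigenvalue gaps, and the determinant
calculations that establish nestedness.

\subsubsection{A characteristic number}
The degree can be read off from the representation.

\begin{mainthm}[The degree as an invariant]\label{thm:B}
For $\sigma\in\{\alpha,\beta\}$, there is a locally constant function $e_\sigma$
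on the $P_\sigma$-Anosov locus of $\chi(S,G)$ whose values on the representations
of Theorem \ref{thm:A} are
\[ e_\beta(\rho)=d\quad(\sigma=\beta),\qquad
   e_\alpha(\rho)=3d+4g-4\quad(\sigma=\alpha). \]
In particular, different degrees give different connected components of this
locus.
\end{mainthm}

The last sentence is the content of \cite[Theorem D]{DE}. The proof there starts
from geometric structures constructed in an earlier paper, shows that they
finitely cover quotients of domains of discontinuity, and controls the
fundamental groups of those quotients with linking numbers. Here $e_\sigma$ is a
curvature integral, and its invariance is Stokes' theorem.

\subsubsection{Components of Anosov representations}
The flat $\R^{3,4}$-bundle of a representation splits as $V^+\oplus V^-$, with
$V^+$ positive of rank three. Let $\mathcal C_\Hit$ be the Hitchin component, and
let $\mathcal C_j$ be the open and closed set of non-Hitchin classes with
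$w_2(V^+)=j\in\mathbb Z/2$. Thus
$\chi(S,G)=\mathcal C_0\sqcup\mathcal C_1\sqcup\mathcal C_\Hit$. An Anosov
representation is \emph{$\iota$-Fuchsian} if it preserves a totally geodesic
plane in the symmetric space associated to some $\iota:\SL(2,\R)\to G$.

\begin{maincor}[Counting components]\label{cor:C}
The holonomy of a polystable $\sigma$-bundle lies in $\mathcal C_1$ exactly when
$d$ is odd. The representations of Theorem \ref{thm:A} provide
\begin{enumerate}[label=(\roman*),noitemsep]
\item $2g-2$ distinct components of the $P_\alpha$-Anosov locus in each of
$\mathcal C_0$ and $\mathcal C_1$;
\item $3g-4$ distinct components of the $P_\beta$-Anosov locus in $\mathcal C_0$,
and $3g-3$ in $\mathcal C_1$.
\end{enumerate}
At least $4g-7$ of the components in (i), and at least $6g-8$ of those in (ii),
contain no $\iota$-Fuchsian representation.
\end{maincor}

These are the conclusions of \cite[Theorem E]{DE}, and the bounds of
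\cite[Corollary F]{DE} summed over $\mathcal C_0$ and $\mathcal C_1$. The
appendix of \cite{DE} treats the separate folklore statement that $\mathcal C_0$
and $\mathcal C_1$ are connected. We neither use nor reprove it. The same applies
to the results of \cite{DE} on cones, geometric structures and Frenet frames.

\subsection{Related work}
Anosov properties were derived from Higgs bundles by Filip \cite{Fil}, Zhang
\cite{Zha}, and Bronstein--Davalo \cite{BD}. Besides \cite{DE}, the closest work
is that of Bronstein--Davalo--Li \cite{BDL}, who treat the long root slice in
simple groups other than $E_8$, again by measuring the nestedness of cones.

Several ingredients below come from \cite{DE} and its prequel: the metric
$g_\sigma$ and the parallelism of $\sigma$, the estimates of Lemma \ref{lem:max}
and the algebraic identity behind them, the quadratic form in Lemma
\ref{lem:alpha}, and the idea of deforming the limit map along $\exp(\tau X_v)$.
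We prove what we need about each of them. For $\beta$-bundles we use a different
form, a perturbation of the invariant form of signature $(3,4)$, which detects
the third singular value gap instead of the first.

Monotone quadratic forms are a classical tool of hyperbolic dynamics
\cite{Lew,Woj,AS}, and Lemma \ref{lem:gap}(i) is a version of that method.
Relative characteristic classes go back to Kervaire \cite{Ker}.
Guichard--Wienhard \cite{GW10} introduced invariants of Anosov representations
from the reduction of structure group that the limit maps define over $\US$.
Degrees of line bundles on $S$ survive in $H^2(\US;\mathbb Z)$ only modulo $2g-2$.
We recover the whole degree by using their reduction as a boundary condition on
the disk bundle. Faraco--Rungi \cite{FR} apply the invariants of \cite{GW10} in
$\SL(3,\R)$. They also mention general work of Kassel--Nolte on topological
invariants of Anosov representations, which we have not seen.

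\section{Preliminaries}

In this section we fix coordinates, state the standard results that we use, and
derive two facts about $\sigma$-bundles.

\subsection{\texorpdfstring{$\Gt$}{G2'}-background}\label{sec:G2}
Write vectors of $\R^{3,4}=\R\oplus\C^3$ as $w=(u,t,n,b)$, and put
\[ |w|^2=u^2+|t|^2+|n|^2+|b|^2,\qquad q(w)=u^2+|n|^2-|t|^2-|b|^2 . \]
We use the model of $G<\SO_0(q)$ adapted to cyclic Higgs bundles; see \cite{CT}.
The stabilizer of $|\cdot|$ is a maximal compact subgroup $K\cong\SO(4)$. It
preserves the $(u,n)$-space and the $(t,b)$-space, and contains the torus
$\mathsf T$ of maps
\[ (u,t,n,b)\mapsto
   (u,\,e^{i\theta_1}t,\,e^{i\theta_2}n,\,e^{i(\theta_1+\theta_2)}b). \]
For $\alpha_0,\beta_0,\delta_0\in\C$, the Lie algebra of $G$ contains the
symmetric endomorphism
\begin{equation}\label{eq:X}
X(\alpha_0,\beta_0,\delta_0)
\begin{pmatrix}u\\t\\n\\b\end{pmatrix}=
\begin{pmatrix}
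2\re(\beta_0t)\\
2\bar\beta_0u+\alpha_0n\\
\bar\alpha_0t+\beta_0b+\delta_0\bar b\\
\bar\beta_0n+\delta_0\bar n
\end{pmatrix}.
\end{equation}
The logarithms of the singular values $s_1\geq\dots\geq s_7$ of an element of $G$
have the form
\begin{equation}\label{eq:cartan}
(r_1+r_2,\ r_1,\ r_2,\ 0,\ -r_2,\ -r_1,\ -r_1-r_2),
\end{equation}
and the simple roots are $\alpha=r_1-r_2$ and $\beta=r_2$.

Set $X_\alpha=X(1,0,0)$ and $X_\beta=X(0,1,0)$. The sums of the positive, and of
the negative, eigenspaces of $X_\sigma$ are the isotropic subspaces
\[ E^\pm_\alpha=\{u=b=0,\ t=\pm n\},\qquad E^\pm_\beta=\{t=\pm u,\ n=\pm b\}. \]
Their dimension is $k=2$ for $\alpha$ and $k=3$ for $\beta$. The $G$-orbit of
$E_\sigma^\pm$ is the five-dimensional flag manifold
$\mathcal F_\sigma=G/P_\sigma$, on which $K$ is transitive. Finally, $X_\sigma$
commutes with the circle $\mathsf T_\sigma<\mathsf T$, where
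\[ \mathsf T_\alpha=\{\theta_1=\theta_2\},\qquad \mathsf T_\beta=\{\theta_1=0\}. \]

\subsection{Anosov representations}
A representation $\rho:\Gamma\to\SL(7,\R)$ is \emph{$P_j$-Anosov} if
$(s_j/s_{j+1})(\rho(\gamma))\geq ae^{a'|\gamma|}$ for some $a,a'>0$ and all
$\gamma$, where $|\gamma|$ is the word length \cite{KLP,BPS}. It is then also
$P_{7-j}$-Anosov. By \eqref{eq:cartan}, a representation into $G$ is
$P_\sigma$-Anosov exactly when it is $P_k$-Anosov, with $k$ as above.

Theorem \ref{thm:A} needs only this definition. For Theorem \ref{thm:B} and
Corollary \ref{cor:C} we also use the following facts.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} A $P_j$-Anosov representation has a continuous equivariant limit
map $\xi^j:\partial\Gamma\to\mathrm{Gr}_j(\R^7)$. If $(\gamma_\ell)$ is a
quasi-geodesic ray ending at $x$, then $\xi^j(x)=\lim U_j(\rho(\gamma_\ell))$,
where $U_j(M)$ is spanned by the $j$ longest axes of the image under $M$ of the
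unit ball \cite{GGKW,BPS}. For a $P_\sigma$-Anosov representation into $G$, it
follows that $\xi^k$ takes values in $\mathcal F_\sigma$ and that
$\xi^{7-k}=(\xi^k)^{\perp_q}$.
\item\label{A2} The Anosov condition is open, and the limit map depends
continuously on the representation \cite{Lab,GW12}.
\item\label{A3} Hitchin representations are $P_j$-Anosov for all $j$ \cite{Lab}.
\end{enumerate}

\subsection{\texorpdfstring{$\alpha$-bundles and $\beta$-bundles}
{alpha-bundles and beta-bundles}}
A cyclic $G$-Higgs bundle is polystable when the rank seven Higgs bundle
$(\mathcal E,\Phi)$ is. It then has a harmonic metric $h$ for which the $\LL_j$
are orthogonal and the identifications $\LL_0=\mathcal O$, $\LL_3=\LL_1\LL_2$,
$\LL_{-j}=\LL_j^{-1}$ are isometries \cite{CT}. Unit vectors $x_1\in\LL_1$ and
$x_2\in\LL_2$ thus determine a unitary frame $(x_j)$. The flat connection
$\nabla^h+\Phi+\Phi^*$ preserves the real subbundle
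\[ V=\Big\{\sum z_jx_j : z_{-j}=\bar z_j\Big\}, \]
and its holonomy is $\rho$. The coordinates
\[ u=z_0,\qquad (t,n,b)=-i\sqrt2\,(z_1,z_2,z_3) \]
identify the fibers of $V$ with the model of \S\ref{sec:G2}, and these frames
reduce the structure group from $G$ to $\mathsf T$.

For a $\sigma$-bundle, let $g_\sigma$ be the conformal metric on $\Sigma$ in
which a tangent vector $v$ has length $|\sigma(v)|_h$. Given a unit vector $v$
and a frame, let $\alpha_0,\beta_0,\delta_0\in\C$ be the coefficients of
$-\alpha(v),-\beta(v),\delta(v)$. Call the frame \emph{adapted} to $v$ if
$\sigma_0=1$. Adapted frames form a principal $\mathsf T_\sigma$-bundle over
$\US$. So a $\mathsf T_\sigma$-invariant object on $\R^{3,4}$ defines a
corresponding object on the fiber of $V$ under each $v\in\US$, smoothly in $v$.
In this way $X_\sigma$ and $E^\pm_\sigma$ give $X_v$ and $E^\pm_v$.

\begin{lemma}[Flat sections along geodesics]\label{lem:ode}
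Along a unit speed $g_\sigma$-geodesic there is a frame, adapted to the velocity
at all times, in which flat sections of $V$ satisfy
$\dot w=X(\alpha_0,\beta_0,\delta_0)w$.
\end{lemma}

\begin{proof}
The map $\sigma$ is a holomorphic isometry from $\mathrm T\Sigma$ to
$\LL_1\LL_2^{-1}$ or $\LL_1^{-1}$. It therefore carries the Levi-Civita
connection to the Chern connection, so $\nabla^h$-parallel transport along a
geodesic preserves adapted frames. In such a frame, flat sections satisfy
$\dot z=-(\Phi(v)+\Phi(v)^*)z$, that is,
\begin{align*}
\dot z_0&=-i\sqrt2\beta_0z_1+i\sqrt2\bar\beta_0\bar z_1,&
\dot z_1&=i\sqrt2\bar\beta_0z_0+\alpha_0z_2,\\
\dot z_2&=\bar\alpha_0z_1+\beta_0z_3-\delta_0\bar z_3,&
\dot z_3&=\bar\beta_0z_2-\delta_0\bar z_2 .
\end{align*}
In the coordinates $(u,t,n,b)$ this is \eqref{eq:X}.
\end{proof}

The squared norms $A=|\alpha_0|^2$, $B=|\beta_0|^2$ and $D=|\delta_0|^2$ are
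smooth functions on $S$.

\begin{lemma}[Maximum principle]\label{lem:max}
Consider a $\sigma$-bundle as in Theorem \ref{thm:A}.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $\sigma=\beta$, then $A\leq5/3$ and $D<1$.
\item If $\sigma=\alpha$, then $3B+D<2$.
\end{enumerate}
In both cases $g_\sigma$ has negative curvature.
\end{lemma}

\begin{proof}
Write $g_\sigma=m|dz|^2$ and $\Delta=m^{-1}\partial_z\partial_{\bar z}$, so that
$\kappa=-\Delta\log m$ is half the curvature. In local holomorphic frames,
Hitchin's equations for the metrics $h_j$ on $\LL_j$ read
$\Delta\log h_1=A-2B$ and $\Delta\log h_2=B+D-A$. Up to squared moduli of
holomorphic functions, $A,B,D$ equal $h_1/(h_2m)$, $1/(h_1m)$, $h_1h_2^2/m$.
Hence, away from their respective zeros,
\[ \Delta\log A=2A-3B-D+\kappa,\quad \Delta\log B=2B-A+\kappa,\quad
   \Delta\log D=2D-A+\kappa . \]
A smooth function $f\geq0$ satisfies $\Delta f\geq f\Delta\log f$ where $f>0$,
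and $\Delta f\geq0$ where $f=0$. Moreover, if $\Delta f\geq cf(f-a)$ on $S$ with
constants $a,c>0$, then $f<a$ everywhere or $f\equiv a$. Indeed, $f\leq a$ at a
maximum, and the strong maximum principle applies to $f-a$.

(i) Here $B=1$, so $\kappa=A-2$ and $\Delta D\geq2D(D-1)$. Since $D$ has a zero,
$D<1$. Since $AD=0$, we also have $\Delta A\geq A(3A-5)$. Thus $A\leq5/3$ and
$\kappa<0$.

(ii) Here $A=1$, so $\kappa=f-2$ with $f=3B+D$. Then
\[ \Delta f\geq3B(5B+D-3)+3D(B+D-1)=\tfrac32f(f-2)+\tfrac32(B-D)^2 . \]
Gauss--Bonnet excludes $f\equiv2$. Thus $f<2$ and $\kappa<0$.
\end{proof}

\section{The Anosov property}

We first state the criterion, then check it for the two families.

\subsection{Quadratic forms and singular value gaps}
For a negatively curved metric on $S$, let $v_+\in\partial\Gamma$ be the forward
endpoint of the geodesic tangent to $v\in\mathrm T^1\widetilde S$. By
equivariance, $v\mapsto\xi^j(v_+)$ descends to $\US$, where it assigns to $v$ a
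subspace of the fiber of the flat bundle.

\begin{lemma}[Gaps via a differential inequality]\label{lem:gap}
Let $V\to S$ be the flat bundle of $\rho:\Gamma\to\SL(7,\R)$. Fix a Riemannian
metric on $S$ and a Euclidean norm on $V$. Let $(Q_v)_{v\in\US}$ be a smooth
family of quadratic forms of signature $(k,7-k)$ on the fibers of $V$. Suppose
there are $\lambda\in\R$ and $c>0$ such that every flat section $w$ along every
geodesic with unit velocity $v(\tau)$ satisfies
\begin{equation}\label{eq:lyap}
\frac{d}{d\tau}Q_{v}(w)\geq\lambda Q_v(w)+c|w|^2 .
\end{equation}
\begin{enumerate}[label=(\roman*),noitemsep]
\item The representation $\rho$ is $P_k$-Anosov.
\item If the metric is negatively curved, then $Q_v\leq0$ on $\xi^{7-k}(v_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By compactness, the eigenvalues of all the $Q_v$ have moduli in some interval
$[1/C,C]$. Put $\eta=c/C$. The function $f=e^{-\lambda\tau}Q_v(w)$ satisfies
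$\dot f\geq\eta|f|$, so both $e^{-\eta\tau}f$ and $e^{\eta\tau}f$ are
nondecreasing. If $\Pi$ is flat transport along a geodesic of length $\ell$, we
obtain, for both signs and every initial vector $w$,
\begin{equation}\label{eq:int}
Q_{v(\ell)}(\Pi w)\geq e^{(\lambda\pm\eta)\ell}\,Q_{v(0)}(w).
\end{equation}
Take the plus sign, with $w$ in the sum of the positive eigenspaces of
$Q_{v(0)}$. This gives $|\Pi w|^2\geq C^{-2}e^{(\lambda+\eta)\ell}|w|^2$ on a
subspace of dimension $k$. Take the minus sign, with $\Pi w$ in the sum of the
negative eigenspaces of $Q_{v(\ell)}$. This gives
$|\Pi w|^2\leq C^2e^{(\lambda-\eta)\ell}|w|^2$ on a subspace of dimension $7-k$.
By the min-max principle,
\begin{equation}\label{eq:sv}
s_k(\Pi)^2\geq C^{-2}e^{(\lambda+\eta)\ell},\qquad
s_{k+1}(\Pi)^2\leq C^2e^{(\lambda-\eta)\ell}.
\end{equation}
Hence $s_k/s_{k+1}\geq C^{-2}e^{\eta\ell}$. Each $\rho(\gamma)$ is the transport
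along a geodesic loop at the base point, whose length is at least a fixed
multiple of $|\gamma|$ minus a constant. This proves (i).

(ii) Trivialize the lift of $V$ as $\widetilde S\times\R^7$, and let $o$ be the
foot of $v$. For $\ell\in\mathbb N$, choose $\gamma_\ell$ such that
$\gamma_\ell o$ is at bounded distance from the foot of $v(\ell)$. The norms
$|\Pi w|$ and $|\rho(\gamma_\ell)^{-1}w|$ are then comparable, uniformly in
$\ell$. By \ref{A1}, any $w\in\xi^{7-k}(v_+)$ is a limit of vectors
$w_\ell\in U_{7-k}(\rho(\gamma_\ell))$. These satisfy
$|\rho(\gamma_\ell)^{-1}w_\ell|\leq s_{k+1}(\rho(\gamma_\ell)^{-1})|w_\ell|$, so
$|\Pi w_\ell|^2=O(e^{(\lambda-\eta)\ell})$ by \eqref{eq:sv}. Now \eqref{eq:int}
gives $Q_v(w_\ell)\leq Ce^{-(\lambda+\eta)\ell}|\Pi w_\ell|^2\to0$.
\end{proof}

\subsection{Quadratic forms via Higgs bundles}
The forms below are $\mathsf T_\sigma$-invariant, so they define families $(Q_v)$
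through adapted frames. We differentiate them using Lemma \ref{lem:ode}.

\subsubsection{The form for \texorpdfstring{$\beta$}{beta}-bundles}
We perturb the invariant form $q$, which is constant on flat sections.

\begin{lemma}[Differential inequality for $\beta$-bundles]\label{lem:beta}
Consider a bundle as in Theorem \ref{thm:A}(i), and put
$R=u\re t+2\re(\bar nb)$. For small $\varepsilon>0$, the form $Q=q+\varepsilon R$
has signature $(3,4)$, is positive definite on $E_\beta^+$, and satisfies
\eqref{eq:lyap}.
\end{lemma}

\begin{proof}
We have $Q=\varepsilon(u^2+2|n|^2)$ on $E^+_\beta$, and $Q=-|w|^2$ on the
$(t,b)$-space. This gives the signature. Since $\beta_0=1$,
\[ \dot R=2(\re t)^2+2u^2+2|n|^2+2|b|^2
   +\re\big(\alpha_0(un+2\bar tb)\big)+2\re\big(\bar\delta_0(n^2+b^2)\big). \]
Put $x=u^2+|n|^2$ and $y=|t|^2+|b|^2$, so that $q=x-y$ and $|w|^2=x+y$. We apply
Lemma \ref{lem:max}. If $\delta=0$, then $|\alpha_0|\leq\sqrt{5/3}<4/3$, and
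\[ \dot R\geq2x-|\alpha_0|\big(\tfrac x2+y\big)
   =\tfrac43q+\big(\tfrac43-|\alpha_0|\big)\big(\tfrac x2+y\big). \]
If $\alpha=0$, then $a=1-\max|\delta_0|$ is positive, and
$\dot R\geq2ax=aq+a|w|^2$.

In both cases $\dot R\geq aq+a'|w|^2$ with constants $a,a'>0$. Since $\dot q=0$
and $|R|\leq|w|^2$,
\[ \dot Q=\varepsilon\dot R\geq
   \varepsilon a\,Q+\varepsilon(a'-\varepsilon a)|w|^2 . \]
So any $\varepsilon<a'/a$ works.
\end{proof}

\subsubsection{The form for \texorpdfstring{$\alpha$}{alpha}-bundles}
Here one application of Cauchy--Schwarz suffices.

\begin{lemma}[Differential inequality for $\alpha$-bundles]\label{lem:alpha}
For a polystable $\alpha$-bundle, the form $Q=2\re(\bar nt)-u^2-|b|^2$ has
signature $(2,5)$, is positive definite on $E^+_\alpha$, and satisfies
\eqref{eq:lyap}.
\end{lemma}

\begin{proof}
The first two claims are clear. Put $y=t-n$ and $r=(u^2+|b|^2)^{1/2}$, so that
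$|w|^2-Q=|y|^2+2r^2$. Since $\alpha_0=1$,
\[ \tfrac12\dot Q-Q=|y|^2+r^2
   +\re\Big(\bar y\,\big(\beta_0b+\delta_0\bar b-2\bar\beta_0u\big)\Big). \]
By Cauchy--Schwarz and Lemma \ref{lem:max}, there is a constant $0<a<1$ such that
\[ |\beta_0b+\delta_0\bar b-2\bar\beta_0u|^2
   \leq\big((|\beta_0|+|\delta_0|)^2+4|\beta_0|^2\big)r^2
   \leq2(3B+D)r^2\leq4a^2r^2 . \]
As $2r|y|\leq|y|^2+r^2$, we get
\[ \dot Q-2Q\geq2(1-a)(|y|^2+r^2)\geq(1-a)(|w|^2-Q). \]
This is \eqref{eq:lyap} with $\lambda=1+a$ and $c=1-a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Lemma \ref{lem:gap}(i) to the form of Lemma \ref{lem:beta} with $k=3$, or to
that of Lemma \ref{lem:alpha} with $k=2$.
\end{proof}

\section{Connected components of Anosov representations}

We now define $e_\sigma$, evaluate it on $\sigma$-bundles, and count the values
that occur.

\subsection{A relative characteristic number}
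Let $\DS$ be the closed disk tangent bundle of $S$ with its natural orientation.
We regard its boundary $\US$ as the space of tangent directions, so that it does
not depend on a metric.

Write $\mathcal F_\sigma=K/H_\sigma$, where $H_\sigma$ is the stabilizer of
$E^-_\sigma$. This group has dimension $6-5=1$ and contains $\mathsf T_\sigma$, so
the two have the same Lie algebra. An element $Y$ of the Lie algebra of $K$ has
blocks $Y^+\in\mathfrak{so}(3)$ and $Y^-\in\mathfrak{so}(4)$. Define the
$\mathrm{Ad}(K)$-invariant quadratic polynomials
\[ p_\beta(Y)=\Pf(Y^-),\qquad p_\alpha(Y)=-\tr\big((Y^+)^2\big)-\Pf(Y^-), \]
using the complex orientation of the $(t,b)$-space for the Pfaffian. On the Lie
algebra of $\mathsf T$,
\begin{equation}\label{eq:factor}
p_\beta=\theta_1(\theta_1+\theta_2),\qquad
p_\alpha=2\theta_2^2-\theta_1(\theta_1+\theta_2)
        =(\theta_2-\theta_1)(\theta_1+2\theta_2).
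\end{equation}
In particular, \emph{$p_\sigma$ vanishes on the Lie algebra of $H_\sigma$}.

Let $\rho:\Gamma\to G$ be any $P_\sigma$-Anosov representation. Reduce its flat
$G$-bundle to $K$, which is possible because $G/K$ is contractible, and pull the
$K$-bundle back to $\DS$. Choose a negatively curved metric on $S$. Then
$v\mapsto\xi^k(v_+)$ is a section over $\US$ of the associated
$K/H_\sigma$-bundle. Choose a smooth section homotopic to it. This is a reduction
to $H_\sigma$ over $\US$.

\begin{definition}[The characteristic number]
Choose a $K$-connection over $\DS$ whose restriction to $\US$ preserves this
reduction, and let $F$ be its curvature. Set
\[ e_\sigma(\rho)=-\frac1{4\pi^2}\int_{\DS}p_\sigma(F). \]
\end{definition}

\begin{lemma}[Invariance]\label{lem:inv}
The number $e_\sigma(\rho)$ is independent of the choices, and defines a locally
constant function on the $P_\sigma$-Anosov locus of $\chi(S,G)$.
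\end{lemma}

\begin{proof}
Take a path of $P_\sigma$-Anosov representations, possibly constant, with a set of
choices at each end. The two metrics are joined by a path of negatively curved
metrics. Indeed, hyperbolic metrics form a path connected space, and within a
conformal class the curvature form is affine in the logarithm of the conformal
factor. The endpoint $v_+$ varies continuously along this path, by the Morse
lemma.

The flat bundles form a $G$-bundle over $S\times[0,1]$. The reductions to $K$ at
the ends extend over it, and we identify the resulting $K$-bundle with a pullback
from $S$. By \ref{A2}, the limit maps give a homotopy between the two reductions
to $H_\sigma$, which we may take smooth. Extend the two connections to a
connection over $\DS\times[0,1]$ that preserves this reduction over
$\US\times[0,1]$. The Chern--Weil form $p_\sigma(F)$ is closed. It vanishes on
$\US\times[0,1]$, where $F$ takes values in the Lie algebra of $H_\sigma$. By
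Stokes' theorem, its integrals over $\DS\times\{0\}$ and $\DS\times\{1\}$ agree.

Anosov representations form an open subset of the real algebraic set
$\mathrm{Hom}(\Gamma,G)$, hence a locally path connected space. So $e_\sigma$ is
locally constant there. It is conjugation invariant, and therefore descends to
$\chi(S,G)$.
\end{proof}

\subsection{The value on \texorpdfstring{$\sigma$}{sigma}-bundles}
We deform the limit section to an explicit one, for which the integral involves
only line bundles.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:inv}, it remains to compute $e_\sigma(\rho)$. Use the reduction
to $K$ given by $h$, and the metric $g_\sigma$, which is negatively curved by
Lemma \ref{lem:max}.

The form $Q_v$ is positive definite on $E^+_v$, and nonpositive on
$\xi^k(v_+)^{\perp_q}$ by Lemma \ref{lem:gap}(ii). Hence $q$ pairs $E^+_v$ and
$\xi^k(v_+)$ nondegenerately. Equivalently, $\xi^k(v_+)$ is a complement of
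$(E_v^+)^{\perp_q}$, which is the sum of the nonnegative eigenspaces of $X_v$.
Therefore
\[ \exp(-\tau X_v)\,\xi^k(v_+)\longrightarrow E_v^-\qquad(\tau\to+\infty), \]
uniformly on the compact space $\US$. Since $X_\sigma$ is in the Lie algebra of
$G$, this is a homotopy of sections of the $\mathcal F_\sigma$-bundle. We may thus
use the section $v\mapsto E^-_v$, and a $\mathsf T$-connection over $\DS$ whose
restriction to $\US$ preserves the adapted frames.

By \eqref{eq:factor}, $p_\sigma(F)/4\pi^2=\omega_{\mathcal N}\wedge
\omega_{\mathcal M}$ is then the product of the first Chern forms of the pullbacks
of the line bundles
\[ (\mathcal N,\mathcal M)=
\begin{cases}
(\LL_1,\ \LL_1\LL_2)&\text{if }\sigma=\beta,\\
(\LL_2\LL_1^{-1},\ \LL_1\LL_2^2)&\text{if }\sigma=\alpha.
\end{cases} \]
The map $\sigma$ identifies $\mathcal N^{-1}$ with $\mathrm T\Sigma$, and a frame
is adapted to $v$ exactly when it induces the frame $-v$ of $\mathrm T\Sigma$. So
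the tautological section of the pullback of $\mathcal N^{-1}$ is parallel over
$\US$. It has a single zero, of index one, in each fiber of $\DS$. Hence
$-\omega_{\mathcal N}$ vanishes on $\US$ and has integral one over each fiber: it
represents the Thom class. The form $\omega_{\mathcal M}$ represents the pullback
of $c_1(\mathcal M)$. Consequently
\[ e_\sigma(\rho)=\deg\mathcal M=
\begin{cases}
\deg\mathcal B=d&\text{if }\sigma=\beta,\\
\deg(\mathcal T^3\K^2)=3d+4g-4&\text{if }\sigma=\alpha.
\end{cases}\qedhere \]
\end{proof}

\subsection{Counting components}
The following degrees are known to occur \cite{CT,DE}. We give examples to keep
the count self-contained.

\begin{lemma}[Realizing the degrees]\label{lem:exist}
Theorem \ref{thm:A} applies to $\beta$-bundles of every degree $1\leq d\leq6g-6$,
and to $\alpha$-bundles of every degree $2-2g\leq d\leq2g-2$.
\end{lemma}

\begin{proof}
In a chain of line bundles joined by nonzero maps, the invariant subbundles are
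the terminal segments. So a chain of total degree zero is stable if its proper
terminal segments have negative degree. When $\delta=0$ and $\alpha,\beta\neq0$,
this condition reads $\deg\LL_3>0$ and $\deg(\LL_2\LL_3)>0$. Below, $Z$ is an
effective divisor, possibly zero, of the required degree.

Let $\sigma=\beta$.
\begin{itemize}
\item If $d>g-1$, take $\mathcal B=\K^3(-Z)$, $\alpha\neq0$, $\delta=0$. This is a
stable chain.
\item If $d=g-1$, take $\alpha=\delta=0$. This is a sum of three stable chains of
degree zero.
\item If $0<d<g-1$, take $\mathcal B=\mathcal O(Z)$, $\alpha=0$, and
$0\neq\delta\in H^0(\mathcal B^2)$, which has a zero. The bundle is the sum of
$\K\to\mathcal O\to\K^{-1}$ and the tensor product of the stable chains
$\K^{1/2}\to\K^{-1/2}$ and $\mathcal B^{-1}\K^{1/2}\to\mathcal B\K^{-1/2}$, so it
is polystable.
\end{itemize}

Let $\sigma=\alpha$.
\begin{itemize}
\item If $d>1-g$, take $\mathcal T=\K(-Z)$, $\beta\neq0$, $\delta=0$. This is a
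stable chain.
\item If $d=1-g$, take $\beta=\delta=0$. The summands are three line bundles and
two stable chains, all of degree zero.
\item If $d<1-g$, take $\mathcal T\K=\mathcal O(Z)$, $\beta=0$, and
$0\neq\delta\in H^0(\mathcal T^3\K^3)$. The summands are $\mathcal O$, the stable
chain $\LL_{-3}\to\LL_2\to\LL_1$, and its dual.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For a $\sigma$-bundle, $V^+\cong\R\oplus\LL_2$, so
$w_2(V^+)\equiv\deg\LL_2\equiv d\pmod2$. The bundle with $\alpha=\beta=1$ and
$\delta=0$ is Hitchin. Its degree is $2g-2$ as an $\alpha$-bundle and $6g-6$ as a
$\beta$-bundle. In particular $w_2=0$ on $\mathcal C_\Hit$, and the parity claim
follows.

By \ref{A3} and Theorem \ref{thm:B}, $e_\sigma$ is constant on $\mathcal C_\Hit$.
Hence the remaining degrees of Lemma \ref{lem:exist} give pairwise distinct
components outside $\mathcal C_\Hit$. Counting even and odd integers in the ranges
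$2-2g\leq d\leq2g-3$ and $1\leq d\leq6g-7$ gives (i) and (ii).

Finally, let $\rho$ be $\iota$-Fuchsian and $P_\sigma$-Anosov. Conjugate so that
the invariant plane contains the base point of $G/K$. The action on this plane is
Fuchsian and lifts to $j:\Gamma\to\SL(2,\R)$. Then $\rho=(\iota\circ j)\zeta$,
where $\zeta$ fixes the plane pointwise, and so takes values in the centralizer of
$\iota$ in $K$. Use the hyperbolic metric defined by $j$. The $K$-bundle is induced
by a spin circle bundle of $S$ and the flat bundle of $\zeta$, and $\xi^k(v_+)$ is
the attracting flag of the transvection along $v$.

We may therefore combine the flat connection of $\zeta$ with a circle connection
over $\DS$ that makes the tautological vector parallel over $\US$. Its curvature is
$F=\pm2\pi\omega\,Y_\iota$, where $\omega$ represents the Thom class and $Y_\iota$
generates the unit speed rotations of the plane in $\iota(\SO(2))$. Since
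$\int_{\DS}\omega^2=2-2g$, we get
\[ e_\sigma(\rho)=(2g-2)\,p_\sigma(Y_\iota), \]
which depends only on $g$ and the conjugacy class of $\iota$.

There are five conjugacy classes of nontrivial $\iota$ \cite[Chapter 9]{CM}. In the
coordinates $(r_1,r_2)$ of \eqref{eq:cartan}, their coroots are $(1,0)$, $(1,1)$,
$(2,0)$, $(2,0)$ and $(4,2)$. The last is principal and gives the Hitchin value of
$e_\sigma$. Among the others, three have $r_1\neq r_2$ and one has $r_2\neq0$. So
$\iota$-Fuchsian representations occur in at most three of the $4g-4$ components
in (i), and in at most one of the $6g-7$ components in (ii).
\end{proof}

\end{document}
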